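\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Lagrangian Matroids Associated\\ with Maps on Non-orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\qed}{\ \hspace*{\fill} $\diamond$ \vskip 5pt}
\newenvironment{proof}[1][Proof]{\paragraph{#1}}{\qed}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\maketitle

\section*{Introduction}

This paper is about the extent to which the Lagrangian matroid of a map
remains representable when the surface has no orientation. These matroids
were introduced by Bouchet \cite{bou:map}. Booth, Borovik and Gelfand
\cite{bbg} proved that on an orientable surface they are orthogonally
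representable over $\Q$. By Bouchet's work on circle graphs \cite{bou:uni}
the representation can be taken unimodular, and this leads to the
Matrix--Quasi-tree Theorem of Merino, Moffatt and Noble \cite{mmn}.

On a non-orientable surface one pair of coordinates has to be added, and even
then an orthogonal representation need not exist. (Representations by
subspaces which are not isotropic always exist \cite{bt}.) The strongest
positive result known to us is due to Ding and Kim \cite{dk}. It gives a
unimodular representation for \emph{pseudo-orientable} maps, those in which
the failure of orientability can be confined to two corners. The obstructions
to pseudo-orientability were found by Deng and Yan \cite{dy} and by Deng
\cite{deng}. Deng and Zhang \cite{dz}, proving a conjecture of Whistler
\cite{whistler}, showed that a unimodular representation exists exactly when
the indicator function of the bases is given by the principal minors of a
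real matrix. This algebraic criterion does not say which maps qualify.
That question is attributed to Kim in \cite[Section~6]{whistler}, where it is
also noted that pseudo-orientability is not necessary.

We prove unimodular representability under a weaker, cohomological
hypothesis: the orientation character should have a suitable square root
with values in $\{\pm1,\pm i\}$ (Theorem~\ref{th:main}). The hypothesis holds
for all orientable and all pseudo-orientable maps. It also holds for all
maps which come from knotoid diagrams on the sphere, and among these are maps
whose matroids are arbitrarily far from pseudo-orientable
(Theorem~\ref{th:classes}). The proof twists the homological construction of
\cite{bbg} by the square root. This gives a representation over $\Q(i)$,
which we bring down to $\Z$ with the help of a theorem of Loewy.

We also decide exactly which maps on the projective plane and on the Klein
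bottle are representable, and show that no non-orientable map without loops,
dual loops or repeated vertex--face incidences is representable
(Theorem~\ref{th:limits}). We do not obtain a classification on the remaining
non-orientable surfaces, and the hypothesis of Theorem~\ref{th:main} is not
claimed to be necessary.

\section{Orthogonal representations and maps}

\subsection{Maps and their medial graphs}

Let $\M=(G,S)$ be a map with $n\ge1$ edges on a connected closed surface $S$,
orientable or not, and let $G^*$ be the dual graph. As in \cite{bbg}, we write
$V$, $V^*$, $E$, $E^*$ for the sets of vertices, covertices, edges and
coedges. A subset of $J=E\cup E^*$ is \emph{admissible} if it contains no pair
$\{e,e^*\}$, and is a \emph{transversal} if it contains exactly one element
of each pair. An admissible set $F$ is \emph{independent} if
$S\setminus cl(F)$ is connected. The maximal independent sets, or
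\emph{bases}, are transversals, and they form a Lagrangian matroid, which is
even if and only if $S$ is orientable \cite{bou:map}. The sets $B\cap E$,
for $B$ a basis, are known as the spanning quasi-trees of $\M$.

Each corner of $\M$ contains a \emph{diagonal} joining a vertex to a covertex.
The diagonals cut $S$ into quadrilaterals $Q_e$, one around each point
$m_e=e\cap e^*$. The \emph{medial graph} $\Gamma$ has the points $m_e$ as
vertices and has one edge across each diagonal. It is connected and
$4$-regular. We number the half-edges at $m_e$ cyclically as
$h_1,h_2,h_3,h_4$, so that
$$
e \text{ separates } \{h_1,h_2\} \text{ from } \{h_3,h_4\},\qquad
e^* \text{ separates } \{h_2,h_3\} \text{ from } \{h_4,h_1\}.
$$
The half-edges $h_1,h_3$ are \emph{opposite}, and so are $h_2,h_4$. A walk
goes \emph{straight} at $m_e$ if it enters and leaves by opposite half-edges.

Given a transversal $B$, join the half-edges at each $m_e$ in the two pairs
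separated by the element of $B\cap\{e,e^*\}$. This divides the edges of
$\Gamma$ into closed trails, which we call \emph{$B$-curves}. After smoothing
at the vertices, they are the boundary curves of a regular neighbourhood of
the subgraph $(V,B\cap E)$, and each component of $S\setminus cl(B)$ contains
exactly one of them. Thus
\begin{equation}\label{eq:basis}
B \text{ is a basis if and only if there is only one $B$-curve.}
\end{equation}

A \emph{signing} $\sigma$ gives each half-edge of $\Gamma$ a value $\pm1$,
the values alternating around every vertex. An edge with halves $h,h'$ then
has the \emph{sign} $s=-\sigma(h)\sigma(h')$. The product of the signs along
a closed walk $c$ is
$$
w(c)=(-1)^{\text{number of times $c$ goes straight}}.
$$
This is the orientation character of $S$. Indeed, every edge of $\Gamma$ has
a vertex of $\M$ on one side and a covertex on the other, and along a walk
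the two change sides exactly when the walk goes straight.

The \emph{defect} of $\M$ is the least number of negative edges in a signing.
Orientable maps have defect $0$. The pseudo-orientable maps of \cite{dk} are
exactly those of defect at most $2$ \cite[Lemma~7.1]{deng}.

\subsection{Representability}

Adjoin to $J$ a new pair $0,0^*$. Over a field $K$, give the space with
coordinates indexed by $J\cup\{0,0^*\}$ the quadratic form
$$
q(x)=x_0x_{0^*}+\sum_{e\in E}x_ex_{e^*}.
$$
A \emph{Lagrangian subspace} $L$ is a subspace of dimension $n+1$ on which
$q$ vanishes. Write it as the row space of an $(n+1)\times(2n+2)$ matrix. A
transversal of $J\cup\{0,0^*\}$ is a \emph{basis of $L$} if the corresponding
minor is non-zero. In characteristic $\ne2$, every admissible set of linearly
independent columns extends to a basis of $L$, and the numbers of starred
elements in all bases of $L$ have the same parity (Vince and White \cite{vw}).

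We call $L$ an \emph{orthogonal representation} of $\M$ if a transversal $B$
of $J$ is a basis of $\M$ precisely when one of $B+0$, $B+0^*$ is a basis of
$L$. The representation is \emph{unimodular} if $K=\Q$ and the matrix can be
chosen integral with all minors on transversals equal to $0$ or $\pm1$. It
then reduces to a representation over every field.

In the language of \cite{dk}, $L$ represents the \emph{lift} of the matroid
of $\M$, and a unimodular representation exists when the lift is
\emph{regular}; compare the representations of type $B_n$ in \cite{bbw}. If
$S$ is orientable, then by parity all bases of $\M$ are completed by the same
element of $\{0,0^*\}$. The new pair then splits off, and what remains is an
orthogonal representation in the sense of \cite{bbg}.

\subsection{Square roots of the orientation}

Let $\mu_4=\{\pm1,\pm i\}$. We say that $\M$ is \emph{half-orientable} if
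there are an edge $t$ of $\Gamma$ and a homomorphism
$$
\rho:H_1(\Gamma-t;\Z)\longrightarrow\mu_4
$$
such that
\begin{itemize}
\item[(H1)] $\rho^2=w$, and
\item[(H2)] $\rho(C)=1$ for every transversal $B$ and every $B$-curve $C$
which does not contain $t$.
\end{itemize}
The graph $\Gamma-t$ is connected, since a $4$-regular graph has no bridge.
It is a deformation retract of the surface $S$ with $V$, $V^*$ and one
diagonal removed.

\begin{thm}\label{th:main}
Every half-orientable map has a unimodular orthogonal representation. In
particular, it is orthogonally representable over $\Q$ and over every other
field.
\end{thm}

\begin{cor}\label{cor:det}
Let $B_0$ be a basis of a half-orientable map. There is a skew-symmetric
matrix $A$ with entries $0,\pm1$, indexed by $E+0$, such that
$$
\sum_{B\ \mathrm{a\ basis}}\ \ \prod_{e\in E\cap(B\triangle B_0)}y_e
=\det(I+YA),
$$
where $Y$ is diagonal with entries $y_e$, $e\in E$, and $y_0=1$. This
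polynomial has no zero with all $\operatorname{Re}y_e>0$, and the number of
spanning quasi-trees is $\det(I+A)$.
\end{cor}

Cut an edge $t$ of $\Gamma$ at its midpoint, creating two vertices $p,p'$ of
degree one. We call $\M$ a \emph{knotoid map} if, for some $t$, the resulting
graph can be embedded in the sphere so that opposite half-edges stay
opposite. The picture is then the shadow of a knotoid diagram \cite{turaev},
possibly with additional closed components. Transversals are its Kauffman
states, and bases are the states without closed loops.

Every connected diagram of this kind with at least one crossing comes from a
map. Join its two ends by an abstract edge $t$, choose a state, and attach a
disc along every curve of that state and of the opposite state. The two
families of discs give the vertices and the covertices.

\begin{thm}\label{th:classes}
\begin{enumerate}
\item Pseudo-orientable maps, including all orientable maps, are
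half-orientable. So are all knotoid maps.
\item For every $k\ge1$ there is a knotoid map $\M_k$ with $5k+6$ edges such
that every map whose Lagrangian matroid is isomorphic to that of $\M_k$ has
defect at least $k$.
\end{enumerate}
\end{thm}

Thus Theorem~\ref{th:main} contains the representation theorems of
\cite{bbg} and \cite{dk}. For $k\ge3$ the matroid of $\M_k$ is covered by
neither, whichever map is chosen to realise it.

For the last result, let $N(G)$ be the \emph{extended even-cycle matroid} of
$G$. This is the binary matroid on $E+0$ represented by the incidence matrix
of $G$, with one more row representing the orientation character modulo $2$,
and one more column, indexed by $0$, whose only non-zero entry is in that
row. Its bases are the sets $T+0$, where $T$ is a spanning tree, and the
connected spanning subgraphs with exactly one cycle, that cycle being
one-sided.

\begin{thm}\label{th:limits}
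Let $S$ be non-orientable and let $K$ be a field of characteristic $\ne2$.
\begin{enumerate}
\item If $S$ is the projective plane or the Klein bottle, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] $\M$ has a unimodular orthogonal representation;
\item[\rm(b)] $\M$ has an orthogonal representation over $K$;
\item[\rm(c)] the matroids $N(G)$ and $N(G^*)$ are regular.
\end{itemize}
The implications {\rm(a)} $\Rightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)} hold
on every non-orientable surface.
\item If $G$ and $G^*$ have no loops and no two diagonals have the same pair
of ends, then $\M$ has no orthogonal representation over $K$.
\end{enumerate}
\end{thm}

\section{Flows, representations and maps}

Fix $t$ and $\rho$ satisfying (H1) and (H2), and fix a signing $\sigma$. Let
$a,b$ be the halves of $t$. In this section all vector spaces are over
$\Q(i)$. The use of the weight $i$ to compensate for a reversal of
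orientation is familiar from the counting of matchings \cite{tesler}, and the
determinants below are akin to those of Forman \cite{forman}.

To each edge of $\Gamma-t$, traversed from its half $h$ to its half $h'$,
assign $r(h,h')\in\mu_4$ in such a way that $r(h',h)=r(h,h')^{-1}$, that
$r(h,h')^2$ is the sign of the edge, and that the product of $r$ along any
closed walk $c$ is $\rho(c)$. To do this, choose square roots of the signs on
a spanning tree. The other values are then determined by $\rho$, and they
have the right squares by (H1).

Let $W$ be the space of functions $z$ on the half-edges of $\Gamma$ such that
\begin{equation}\label{eq:edge}
z_{h'}=-r(h,h')\,z_h\qquad\text{on every edge other than } t.
\end{equation}
As coordinates on $W$ we take $z_a$, $z_b$ and the value on one half of each
other edge, so $\dim W=2n+1$. Writing $z_1,\dots,z_4$ for the values on
$h_1,\dots,h_4$ at $m_e$, define the linear forms
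$$
\partial_e=z_1+z_2+z_3+z_4,\qquad x_e=z_1+z_2,\qquad x_{e^*}=z_2+z_3.
$$
The space of \emph{flows} is the common kernel $Z\subset W$ of the forms
$\partial_e$. Think of $z_h$ as the amount leaving a vertex along $h$. Then
$x_e$ and $x_{e^*}$ are the fluxes across $e$ and $e^*$, the twisted
counterparts of the intersection indices used in \cite{bbg}. Finally, choose
$\kappa\in\mu_4$ with $\kappa^2=-\sigma(a)\sigma(b)$. We number the
half-edges so that $\sigma(h_1)=1$ at every vertex, which is possible after
reversing the numbering where necessary ($h_1\leftrightarrow h_2$,
$h_3\leftrightarrow h_4$), and we put
$$
x_0=\sigma(a)\,\frac{z_a+\kappa z_b}{1+i},\qquad
x_{0^*}=\frac{z_a-\kappa z_b}{1-i}.
$$

\begin{lem}\label{lm:iso}
For every flow $z$ we have $q(x(z))=0$.
\end{lem}

\begin{proof}
At $m_e$, substituting $z_4=-z_1-z_2-z_3$ gives
$$
z_1^2-z_2^2+z_3^2-z_4^2=-2(z_1+z_2)(z_2+z_3)=-2x_ex_{e^*}.
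$$
Summing over $e$, we get $-2\sum_e x_ex_{e^*}=\sum_h\sigma(h)z_h^2$. By
(\ref{eq:edge}), on an edge other than $t$ we have
$z_{h'}^2=-\sigma(h)\sigma(h')z_h^2$, so its two terms cancel. There remains
$$
\sigma(a)z_a^2+\sigma(b)z_b^2=\sigma(a)(z_a^2-\kappa^2z_b^2)=2x_0x_{0^*},
$$
as required.
\end{proof}

For a transversal $B$ of $J$ and $f\in\{0,0^*\}$, let $\Delta(B+f)$ be the
determinant of the $2n+1$ forms
$$
\partial_e\ \ (e\in E),\qquad x_g\ \ (g\in B+f)
$$
in the chosen coordinates on $W$. Its sign will not matter.

\begin{lem}\label{lm:det}
If $B$ is not a basis of $\M$, then $\Delta(B+0)=\Delta(B+0^*)=0$. If $B$ is
a basis, then one of these determinants is zero and the other belongs to
$(1+i)\mu_4$.
\end{lem}

\begin{proof}
For each $e$, replace $\partial_e$ by $\partial_e-x_g$, where
$g\in B\cap\{e,e^*\}$. The determinant is unchanged. The $2n$ forms other
than $x_f$ are now the sums $z_h+z_{h'}$ over the pairs of half-edges joined
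by $B$. Their vanishing means that the flow runs along the $B$-curves and is
multiplied by $r$ on each edge other than $t$.

Suppose that $B$ is not a basis. By (\ref{eq:basis}) some $B$-curve $C$
avoids $t$, and $\rho(C)=1$ by (H2). Hence $C$ supports a non-zero solution
of these $2n$ equations. It has $z_a=z_b=0$, so $x_f$ vanishes on it as
well, and $\Delta(B+f)=0$.

Suppose that $B$ is a basis. Its unique curve, cut at $t$, runs from $a$ to
$b$ through all the other edges. Order the coordinates along it. Then the
form $z_a$, followed by the $2n$ sums, gives a triangular system with
diagonal entries in $\mu_4$. The common kernel of the sums is therefore
spanned by a flow $z$ with $z_a=1$ and $z_b\in\mu_4$, and
$$
\Delta(B+f)\in\mu_4\cdot x_f(z).
$$
Since $x_g(z)=0$ for all $g\in B$, Lemma~\ref{lm:iso} gives
$x_0(z)x_{0^*}(z)=0$. Thus $\kappa z_b=\pm1$. One of $x_0(z)$, $x_{0^*}(z)$
is zero, and the other is $\pm2/(1\pm i)\in(1+i)\mu_4$.
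\end{proof}

These lemmas give a representation over $\Q(i)$. The passage to $\Z$ rests on
the following technical result, whose proof occupies the next section. We
write $A[X,Y]$ for a submatrix and $A[X]$ for $A[X,X]$.

\begin{thm}\label{th:descent}
Let $A$ be a complex skew-symmetric matrix whose principal minors all belong
to $\{0,1,-1\}$. There is a skew-symmetric matrix $A'$ with entries
$0,\pm1$ such that $\det A'[X]=|\det A[X]|$ for every set $X$ of indices.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose a basis $B_0$ of $\M$ and $f$ with $\Delta(B_0+f)\ne0$. The
non-vanishing of this determinant shows that $\dim Z=n+1$ and that $x$ is
injective on $Z$. By Lemma~\ref{lm:iso}, $L=x(Z)$ is a Lagrangian subspace.

Compute the determinants $\Delta$ in a basis of $W$ which extends a basis of
$Z$. They become block triangular, with one block depending only on the forms
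$\partial_e$. So, up to signs and a common non-zero factor, they are the
minors of $L$ on transversals. By Lemma~\ref{lm:det}, $L$ represents $\M$.

Write $L$ as the row space of $(I,A)$, with the identity matrix in the
columns $B_0+f$. Since $q$ vanishes on $L$, the matrix $A$ is skew-symmetric.
The minor on the transversal which differs from $B_0+f$ at the set
$X\subseteq E+0$ is $\pm\det A[X]$. By Lemma~\ref{lm:det} it lies in
$\mu_4\cup\{0\}$. A non-zero principal minor of $A$ is the square of a
Pfaffian, and $\pm i$ are not squares in $\Q(i)$. Hence
$\det A[X]\in\{0,\pm1\}$.

Let $A'$ be given by Theorem~\ref{th:descent}. The row space of $(I,A')$ is
Lagrangian, has the same bases as $L$, and is unimodular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
This is the deduction made in \cite{mmn,dk}. Take for $A$ the matrix $A'$
just constructed. Its non-zero principal minors equal $1$ and correspond
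bijectively to the bases of $\M$, so expanding $\det(I+YA)$ gives the
formula. If all $\operatorname{Re}y_e>0$ and $(I+YA)u=0$, then
$0=\operatorname{Re}\,\bar u^{T}(Y^{-1}+A)u=\sum_e\operatorname{Re}(y_e^{-1})|u_e|^2$,
where $e$ runs over $E+0$. Hence $u=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:descent}}

The idea is that $A$ and its complex conjugate have the same principal
minors. We use the following theorem of Loewy \cite[Theorem~1]{loewy}.
(Rigidity of principal minors is also used, for real matrices and with a
different aim, in \cite{dz}.)

\begin{quote}\em
Let $A$ be an irreducible square matrix of order at least $4$ over a field.
Suppose that for every partition $X,Y$ of the indices with $|X|,|Y|\ge2$, one
of $A[X,Y]$, $A[Y,X]$ has rank at least $2$. Then any matrix with the same
principal minors as $A$ is diagonally similar to $A$ or to $A^T$.
\end{quote}

We argue by induction on the order $m$ of $A=(a_{uv})$. The principal minors
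of order two show that every non-zero entry belongs to $\mu_4$.

\paragraph{\sc Basis of induction.}
If $m\le3$, replace each non-zero entry above the diagonal by $1$ and each
one below it by $-1$. This suffices, since principal minors of odd order
vanish.

\paragraph{\sc Reduction, step 1.}
If the graph of non-zero entries of $A$ is disconnected, apply induction to
the diagonal blocks. So assume that it is connected, that is, that $A$ is
irreducible.

\paragraph{\sc Reduction, step 2.}
Suppose that $\rank A[X,Y]=1$ for a partition with $|X|,|Y|\ge2$. Choose
$x\in X$ and $y\in Y$ with $a_{xy}\ne0$, so that
$a_{uv}=a_{uy}a_{xv}/a_{xy}$ for $u\in X$, $v\in Y$. For $P\subseteq X$ and
$R\subseteq Y$ with $|P|+|R|$ even, we have the expansion
$$
\pf A[P\cup R]=\sum\pm\pf A[P\setminus P']\,\pf A[R\setminus R']\,\det A[P',R']
$$
over $P'\subseteq P$ and $R'\subseteq R$ with $|P'|=|R'|\equiv|P|\pmod 2$.
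The terms with $|P'|\ge2$ vanish. Therefore
\begin{equation}\label{eq:sum}
\det A[P\cup R]=
\begin{cases}
\det A[P]\,\det A[R], & |P|,|R| \text{ even},\\
\det A[P+y]\,\det A[R+x]/a_{xy}^2, & |P|,|R| \text{ odd}.
\end{cases}
\end{equation}
The matrices $A[X+y]$ and $A[Y+x]$ have order less than $m$. Let $A_1$ and
$A_2$ be the integer matrices which induction provides for them. Define a
skew-symmetric matrix $A'$ by
$$
A'[X]=A_1[X],\qquad A'[Y]=A_2[Y],\qquad
a'_{uv}=(A_1)_{uy}(A_2)_{xv}\quad(u\in X,\ v\in Y).
$$
By the same expansion, $\det A'[P\cup R]$ is $\det A_1[P]\det A_2[R]$ in the
even case and $\det A_1[P+y]\det A_2[R+x]$ in the odd case. As $|a_{xy}|=1$,
comparison with (\ref{eq:sum}) shows that $A'$ is as required.

\paragraph{\sc The remaining case.}
Now Loewy's theorem applies to $A$ and $\bar A$. Since $A^T=-A$, there are
$\varepsilon=\pm1$ and non-zero numbers $d_u$ such that
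$\bar a_{uv}=\varepsilon d_ud_v^{-1}a_{uv}$. For $a_{uv}\in\mu_4$ we have
$\bar a_{uv}/a_{uv}=a_{uv}^2=\pm1$, so $d_u=\pm d_v$. By connectedness we may
rescale so that all $d_u=\pm1$, and then
$$
a_{uv}^2=\varepsilon d_ud_v\qquad\text{whenever } a_{uv}\ne0.
$$
Choose square roots $\eta$ of $\varepsilon$ and $\delta_u$ of $d_u$, and put
$a'_{uv}=\eta\,\delta_u\delta_va_{uv}$. The matrix $A'$ is skew-symmetric and
its non-zero entries have square $1$. Its principal minors have the same
absolute values as those of $A$. They are non-negative because $A'$ is real
and skew-symmetric. This proves Theorem~\ref{th:descent}. \qed

\section{Knotoid maps}

In this section we prove Theorem~\ref{th:classes}.

\paragraph{\sc Pseudo-orientable maps.}
If $S$ is orientable, take any $t$ and $\rho=1$. Otherwise fix a signing with
at most two negative edges. A $B$-curve never goes straight, so it contains
an even number of negative edges. It follows that there are exactly two of
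them, say $t$ and $t'$, and that a $B$-curve which avoids $t$ also avoids
$t'$. Let $\nu(c)$ be the number of passages of $c$ through $t'$, counted
with direction. Then $\rho(c)=i^{\nu(c)}$ satisfies (H1) and (H2).

\paragraph{\sc Knotoid maps.}
Draw the cut graph in the sphere, with ends $p,p'$. Let $\nu(c)$ be the class
of a closed walk $c$ in $H_1(S^2\setminus\{p,p'\};\Z)\cong\Z$, and put
$\rho(c)=i^{\nu(c)}$.

It suffices to check (H1) on a simple cycle $c$. Let $D$ be one of the open
discs bounded by $c$. At a vertex of $c$, the number of half-edges pointing
into $D$ is $1$ if $c$ goes straight there, and is $0$ or $2$ otherwise. The
total number of such half-edges is congruent modulo $2$ to the sum of the
degrees of the vertices in $D$, and hence to $|D\cap\{p,p'\}|$. So $w(c)=-1$
exactly when $c$ separates $p$ from $p'$, that is, when $\nu(c)$ is odd.

For (H2), smooth all crossings according to $B$. The $B$-curve through $t$
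becomes an arc from $p$ to $p'$. Every other $B$-curve $C$ becomes a simple
closed curve disjoint from this arc, so $\nu(C)=0$. This proves the first
part of the theorem.

\paragraph{\sc The examples.}
Draw $k$ concentric circles crossed by five radial \emph{spokes}, so that
each circle becomes a pentagon. Draw a triangle inside the innermost circle,
with two further half-edges pointing outwards at each of its vertices. Join
five of these six half-edges to the spokes, in cyclic order, and end the
sixth at $p$. Do the same on the other side of the outermost circle, with a
second triangle and the point $p'$. Let $\M_k$ be a map of this diagram. Its
medial graph $\Gamma$ has $5k+6$ vertices and no loops.

Each pentagon goes straight five times, so it contains a negative edge in
every signing. Thus $\M_k$ has defect at least $k$. The defect depends only
on $\Gamma$ and its pairs of opposite half-edges. It remains to show that the
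Lagrangian matroid determines these data.

\begin{lem}\label{lm:cuts}
If the vertices of $\Gamma$ are divided into two sets, each with at least two
elements, then at least six edges join the two sets.
\end{lem}

\begin{proof}
Edge cuts in a $4$-regular graph have even size, so consider a non-empty
proper set $X$ of vertices which is left by at most four edges. Call the
pentagons and the two triangles \emph{layers}. A layer which is divided by
the cut contributes at least two edges to it, so at most two layers are
divided. The five spokes are edge-disjoint paths meeting all layers. Hence
all undivided layers lie on one side of the cut, and we may assume that they
lie outside $X$.

Every vertex has two edges which leave its layer. If one layer is divided,
then $2+2|X|\le4$ and $|X|=1$. If two layers are divided, all four edges of
the cut lie in them. Then, for every vertex of $X$, both edges leaving its
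layer must go to the other divided layer. This is impossible for a vertex of
a pentagon, whose two such edges go to different layers. So the divided
layers are the triangles. But every vertex of a triangle has a neighbour on
a pentagon, a contradiction.
\end{proof}

We recall the standard binary representation of the matroid of a map. Fix a
basis $B_0$. Its curve is an Euler tour of $\Gamma$, and we record it as a
cyclic word in which every vertex occurs twice. Taking fluxes modulo $2$ maps
the even subgraphs of $\Gamma$ linearly into $\mathbb{F}_2^J$. The fluxes at
$m_e$ both vanish exactly when the subgraph contains all or none of the
half-edges there. So the kernel is spanned by $\Gamma$ itself, and the image
has dimension $n$.

Let $C_e$ be a closed part of the tour running from one visit of $m_e$ to the
other. The images of the $C_e$ are the rows of a matrix $(I,H)$, with $I$ in
the columns $B_0$. For $e\ne f$, the entry $H_{ef}$ is $1$ when $m_e$ and
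$m_f$ alternate in the word. The entry $H_{ee}$ is $1$ when $C_e$ closes up
by going straight at $m_e$. The even subgraphs with zero flux across a
transversal $B$ are the unions of $B$-curves. By (\ref{eq:basis}), the bases
of the map therefore correspond to the non-zero principal minors of $H$.
Since $H$ is symmetric and binary, its principal minors of orders one and two
determine it. So $H$ is determined by the matroid and $B_0$.

\begin{lem}\label{lm:prime}
For the map $\M_k$, we have $\rank H[X,Y]\ge2$ for every partition $X,Y$ with
$|X|,|Y|\ge2$.
\end{lem}

\begin{proof}
Let $d$ edges join $X$ to $Y$, and let the subgraphs induced on $X$ and $Y$
have $c$ and $c'$ components. The vectors in the row space of $(I,H)$ which
vanish at all vertices of $Y$ form a space of dimension $|X|-\rank H[X,Y]$.
They come from even subgraphs which, for each component of $Y$, contain all
or none of the edges meeting it. The space of such subgraphs has dimension at
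most $c'$ plus the cycle rank of $X$, and that cycle rank is $|X|-d/2+c$.
Allowing for the kernel, we obtain
$$
\rank H[X,Y]\ge d/2+1-c-c'.
$$
A component with one vertex is left by four edges, and a larger component by
at least six, by Lemma~\ref{lm:cuts}. A larger component exists because
$\Gamma$ contains a triangle. So $2d\ge4(c+c')+2$, and the rank is at least
$3/2$.
\end{proof}

Lemma~\ref{lm:prime} says that the alternance graph of the word is
\emph{prime}. By a theorem of Bouchet \cite{bou:prime}, a double occurrence
word with prime alternance graph is determined by that graph up to rotation
and reversal. Hence any map with the same matroid as $\M_k$ has the same
word, and so the same medial graph with the same Euler tour. At each vertex,
the diagonal entry of $H$ tells which of the two pairings not followed by the
tour is the pairing of opposite half-edges. The map therefore has the same
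defect as $\M_k$, and Theorem~\ref{th:classes} is proved. \qed

\section{The projective plane, the Klein bottle, and obstructions}

We prove Theorem~\ref{th:limits}, using three classical facts about matroids
\cite[Chapters~6 and~10]{oxley}. A binary matroid which is representable over
a field of characteristic $\ne2$ is regular (Tutte). The row spaces of two
representations of a binary matroid over one field differ by a rescaling of
the coordinates (Brylawski and Lucas). For totally unimodular
representations, the scalars can be taken to be $\pm1$ (Camion).

Put $r=|V|-1$, and call $|B\cap E|-r$ the \emph{level} of a basis $B$. By
(\ref{eq:basis}), the subgraph $(V,B\cap E)$ is connected. The bases of level
$0$ correspond to spanning trees. Those of level $1$ correspond to connected
spanning subgraphs with exactly one cycle, that cycle being one-sided. By
Euler's formula, a basis of level $\ell$ in $\M$ has level $2-\chi(S)-\ell$
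in the dual map. So the levels lie between $0$ and $2-\chi(S)$.

\paragraph{\sc Necessity.}
Clearly (a) implies (b). Let $L$ represent $\M$ over $K$. By parity, after
exchanging $0$ and $0^*$ if necessary, bases of even level are completed by
$0$ and bases of odd level by $0^*$.

Consider the matroid of the columns $E^*+0^*$ of $L$. Independent sets of
these columns extend to bases of $L$, so the bases of this matroid are the
largest intersections of $E^*+0^*$ with bases of $L$. These have $n-r$
elements and come from levels $0$ and $1$. Once the stars are dropped, they
are exactly the complements of the bases of $N(G)$. Thus the dual of $N(G)$
is representable over $K$, and $N(G)$ is regular. The same applies to
$N(G^*)$, which proves (c).

\paragraph{\sc Sufficiency.}
Assume (c), with $\chi(S)=1$ or $0$. Call a subspace of $\Q^E$
\emph{unimodular} if it is the row space of a totally unimodular matrix. Any
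$\Z$-basis of the integer points of such a subspace has maximal minors
$0,\pm1$. The orthogonal complement is unimodular and represents the dual
matroid.

Contracting and deleting $0$ in a totally unimodular representation of
$N(G)$ gives unimodular subspaces $P_0\subset P_1$. The bases of the matroid
of $P_\ell$ are the sets $B\cap E$ of level $\ell$. On the Klein bottle, the
dual of $N(G^*)$ gives in the same way unimodular subspaces $P_1'\subset P_2$
for levels $1$ and $2$. By Camion's theorem we may change the signs of
coordinates in this second pair so that $P_1'=P_1$.

Choose a basis $u_1,\dots,u_n$ of $\Z^E$ such that $u_1,\dots,u_{r+\ell}$ span
$P_\ell$ for each $\ell$. Let $u_1^*,\dots,u_n^*$ be the dual basis, placed in
the coordinates $E^*$. Let $D_\ell$ be the $n\times2n$ matrix with rows
$$
u_1,\dots,u_{r+\ell},\ u^*_{r+\ell+1},\dots,u^*_n.
$$
It is block diagonal, with blocks spanning $P_\ell$ and $P_\ell^\perp$. So
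its minor on a transversal $B$ is $\pm1$ if $B$ is a basis of level $\ell$,
and is $0$ otherwise. Write $\alpha=u_{r+1}$, and let $\epsilon_0$ and
$\epsilon_{0^*}$ be the unit vectors in the new coordinates.

On the projective plane, take the rows
$$
u_1,\dots,u_r,\quad u^*_{r+2},\dots,u^*_n,\quad
\alpha+\epsilon_0,\quad \alpha^*-\epsilon_{0^*}.
$$
They span a Lagrangian subspace. Up to sign, the minors on $B+0$ and $B+0^*$
are the minors of $D_0$ and $D_1$ on $B$. This proves (a).

On the Klein bottle, write $\beta=u_{r+2}$ and take the rows
$$
u_1,\dots,u_r,\quad u^*_{r+3},\dots,u^*_n,\quad
\alpha+\beta^*,\quad \beta-\alpha^*+\epsilon_0,\quad \alpha+\epsilon_{0^*}.
$$
Again they are independent, isotropic and pairwise orthogonal. Expanding
along the column $0$ shows that the minor on $B+0$ is, up to sign, the minor
of $D_1$ on $B$. For the minor on $B+0^*$, expand along the column $0^*$ and
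then by linearity in the rows $\alpha+\beta^*$ and $\beta-\alpha^*$. If
$|B\cap E|=r$ or $r+2$, only one of the four terms can be non-zero, and it is
the minor of $D_0$ or $D_2$ respectively, up to sign. If $|B\cap E|=r+1$, the
minor vanishes by parity, because the bases of level $1$ are completed by
$0$. For all other sizes every term vanishes. This proves (a) and completes
the first part of the theorem.

\paragraph{\sc Maps without repeated incidences.}
Assume the hypothesis of the second part, and suppose that $L$ represents
$\M$ over $K$. A set $F^*\subseteq E^*$ is independent exactly when $G-F$ is
connected. So the columns $E^*$ of $L$ represent the cographic matroid of
$G$. Since $L=L^\perp$, the linear relations among these columns, written in
the coordinates $E$, form the subspace $L\cap K^E$. This subspace thus
represents the graphic matroid of $G$, and so it is a rescaled cut space. The
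same holds for $L\cap K^{E^*}$ and $G^*$.

Orient the edges and coedges arbitrarily, and write $[v:e]$ and $[f:e^*]$ for
the incidence numbers. The two rescaled cut spaces are orthogonal. Hence
there are non-zero $c_e\in K$ such that
\begin{equation}\label{eq:orth}
\sum_{e\in E}c_e\,[v:e]\,[f:e^*]=0\qquad\text{for all } v\in V,\ f\in V^*.
\end{equation}
If a half-edge $h$ at $m_e$ points to the diagonal with ends $v,f$, put
$\sigma(h)=[v:e][f:e^*]$. As there are no loops, this is a signing of
$\Gamma$.

Take an edge of $\Gamma$, with halves $h$ at $m_e$ and $h'$ at $m_{e'}$, and
let $v,f$ be the ends of the diagonal which it crosses. An edge of $G$
contributes to (\ref{eq:orth}) only if its quadrilateral has a side with ends
$v,f$. There is just one such diagonal, and the four corners of every
quadrilateral are distinct. So $e\ne e'$, and (\ref{eq:orth}) reads
$c_e\sigma(h)+c_{e'}\sigma(h')=0$. The sign of the edge is therefore
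$c_e/c_{e'}$. The product of these ratios along any closed walk is $1$, and
$1\ne-1$ in $K$. Hence $w$ is trivial and $S$ is orientable, a contradiction.
\qed

\end{document}
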